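\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\tor}{\mathrm{tor}}

\begin{document}

\title[The dynamical Mordell-Lang problem for surfaces in tori]{A short proof of the dynamical Mordell-Lang theorem for surfaces in algebraic tori of positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
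Let $\Phi$ be a regular self-map of $\bG_m^N$ in characteristic $p$, let $\alpha$ be a point, and let $V$ be a subvariety of dimension at most $2$. Corvaja, Ghioca, Scanlon and Zannier described the set of $n$ with $\Phi^n(\alpha)\in V$ in terms of arithmetic progressions and sums of two powers of $p$. Their proof determines when an arbitrary linear recurrence equals $c_1p^a+c_2p^b$. We show that this problem can be avoided: either the powers of $p$ are separated by linear algebra, or the orbit moves along a line and the recurrence has order one. We also recover their theorem on group endomorphisms having no Frobenius part.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is an algebraically closed field of characteristic $p>0$. Varieties and maps are defined over $K$, and varieties are identified with their sets of $K$-points. Subvarieties are closed and may be reducible. We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. The arithmetic progressions are the sets $m\N_0+\ell$ with $m,\ell\in\N_0$, singletons included.

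Given a self-map $\Phi$ of a variety, a point $\alpha$ and a subvariety $V$, the dynamical Mordell-Lang problem asks for the structure of the return set
$$S:=\{n\in\N_0\colon \Phi^n(\alpha)\in V\}.$$
In characteristic $0$ one expects a finite union of arithmetic progressions. In characteristic $p$, Ghioca and Scanlon \cite[Conjecture~13.2.0.1]{BGT} proposed to allow also sums of powers of $p$. Ghioca \cite{Ghi} confirmed this for curves in $\bG_m^N$. The proposal fails in general, as Xie and Yang \cite{XY} showed; see \cite{GY} for further examples. For surfaces in $\bG_m^N$, the relevant sets are
\begin{equation}
\label{p-set}
B=\left\{c_0+c_1p^{k_1n_1}+c_2p^{k_2n_2}\colon n_1,n_2\in\N_0\right\}\qquad (c_i\in\Q,\ k_i\in\N_0).
\end{equation}
Our purpose is to give a short proof of the following theorem of Corvaja, Ghioca, Scanlon and Zannier \cite[Theorem~1.2]{CGSZ}.

\begin{theorem}
\label{surface}
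Suppose that $\Phi$ is a regular self-map of $\bG_m^N$, that $\alpha\in\bG_m^N$, and that $V\subseteq\bG_m^N$ is a subvariety with $\dim V\le 2$. Then $S$ is a finite union of arithmetic progressions, of sets of the form \eqref{p-set}, and of sets $B\cap[M,\infty)$, where $M\in\N_0$ and $B\subset\Z$ is a set of the form \eqref{p-set} which is unbounded below.
\end{theorem}

The cut-off $M$ is not mentioned in \cite{CGSZ}. It matters only for sets such as $\{p^{n_1}-p^{n_2}\}$, and it agrees with the convention of \cite{XY}, where return sets are described up to a finite set. Example~\ref{cut-off} shows that the statement must be read in this way: it is false without the cut-off, and even with $M=0$.

A few more lines give the companion result \cite[Theorem~1.3]{CGSZ}. As in the proof given there, the identity counts as the zeroth power of the Frobenius.

\begin{theorem}
\label{Frobenius}
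Suppose that $\Phi$ is a group endomorphism of $\bG_m^N$, and that no $\Phi^a$ with $a\in\N$ acts as a power of the Frobenius on a nontrivial subtorus. Then $S$ is a finite union of arithmetic progressions, for every point $\alpha$ and every subvariety $V$.
\end{theorem}

Let us compare the proofs. Following \cite{Ghi, CGSZ}, we start from the structure theorem of Moosa and Scanlon \cite{MS}. In \cite{CGSZ} it is used to reduce Theorem~\ref{surface} to the equation
\begin{equation}
\label{hard}
u_n=c_1p^{k_1n_1}+c_2p^{k_2n_2}
\end{equation}
for an arbitrary linear recurrence $\{u_n\}$. Solving \eqref{hard} is the hard step \cite[Theorem~5.1(B)]{CGSZ}. It requires archimedean and $p$-adic Puiseux expansions, the theorem of Corvaja and Zannier \cite{CZ} on $S$-unit points of analytic hypersurfaces, and a classification of the polynomial identities which result.

We remove this step by means of two observations. First, a Moosa-Scanlon set built from $r$ Frobenius orbits and a subtorus $T$ can be normalized so that $r+\dim T\le\dim V$. On a surface, two orbits therefore occur only when $T$ is trivial. Written additively and modulo torsion, the condition on $n$ then concerns the whole point:
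$$\Phi^n(\alpha)=v_0+q^{a_1}v_1+q^{a_2}v_2\qquad(q\text{ a power of }p).$$
Second, this equation is easy. If $v_1,v_2$ are linearly independent, it separates into equations with at most one power of $q$ each, just as for curves. If they are dependent, the orbit runs along a line, on which $\Phi$ acts as $u\mapsto\lambda u+\mu$. Besides \cite{MS}, we use only Laurent's theorem and the unit equation in two variables. Laurent's theorem, which rests on the Subspace Theorem, is needed in \cite{CGSZ} as well. We do not reprove the results of \cite{CGSZ} on the general equation \eqref{hard}, or on realizing such equations as return sets.

Several ingredients come from earlier work. The weaker bound $r\le\dim V$ is recorded in \cite[Remark~2.3]{CGSZ}, where it is traced to \cite{MS} and \cite{DM}; our stabilizer argument extends the one given for curves in \cite[Corollary~2.3]{Ghi}. Lemmas~\ref{bookkeeping}(c) and~\ref{one power} are due to Ghioca \cite[Section~3]{Ghi}, and we include their proofs. Proposition~\ref{roots} is a variant of \cite[Theorem~5.1(A)]{CGSZ}, so no new idea is claimed for Theorem~\ref{Frobenius}. The advantage of remembering that one deals with an orbit, and not just with a recurrence, is also stressed by Gao and Yang \cite{GY}, in connection with a different criterion.

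The paper is arranged as follows. Section~\ref{section ML} contains the dimension bound and some elementary facts on the sets \eqref{p-set}. In Section~\ref{section reduction} we translate the problem into an equation in a $\Q$-vector space. Section~\ref{section diophantine} supplies the diophantine input, and Section~\ref{section proofs} completes the proofs.

\section{The Mordell-Lang problem for tori in characteristic $p$}
\label{section ML}

\subsection{Algebraic tori}

We write the group $G:=\bG_m^N$ additively. The invertible regular functions on $G$ are constant multiples of monomials, so a regular self-map has the form $\Phi(x)=Ax+y$, with $A$ an integer matrix and $y\in G$. The Frobenius is multiplication by $p$; it is a homeomorphism of $G$ in the Zariski topology.

Both $K^*$ and its torsion subgroup $\overline{\F}_p^{\,*}$ are divisible. Hence $K^*=\overline{\F}_p^{\,*}\times D$ for some $\Q$-vector space $D$, and
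$$G=G_{\tor}\oplus E,\qquad E:=D^N.$$
Integer matrices preserve both summands. Any subtorus $T$ becomes a coordinate subtorus after applying an element of $\mathrm{GL}_N(\Z)$. Therefore $T=T_{\tor}\oplus(T\cap E)$, and $T\cap E$ is a $\Q$-subspace of $E$.

\subsection{Subvarieties and finitely generated subgroups}

The letter $q$ always denotes a power of $p$ with $q>1$. We put $q^{\N_0}:=\{q^a\colon a\in\N_0\}$ and $O_q(\gamma):=\{q^a\gamma\colon a\in\N_0\}$ for $\gamma\in G$. For every $m\in\N$ we have
\begin{equation}
\label{split}
O_q(\gamma)=\bigcup_{j=0}^{m-1}O_{q^m}(q^j\gamma).
\end{equation}

\begin{theorem}[{Moosa-Scanlon \cite[Theorem~B]{MS}}]
\label{MS theorem}
If $V\subseteq G$ is a subvariety and $\Gamma\subset G$ is a finitely generated subgroup, then $V\cap\Gamma$ is a finite union of sets
\begin{equation}
\label{F-set}
\gamma_0+O_q(\gamma_1)+\cdots+O_q(\gamma_r)+H,
\end{equation}
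where $r\ge0$, $\gamma_0,\dots,\gamma_r\in G$, and $H$ is a subgroup of $\Gamma$.
\end{theorem}

The Frobenius invariance of $\Gamma$ required in \cite{MS} is automatic in a torus, and \eqref{split} lets us use the same $q$ for all the orbits.

\begin{lemma}
\label{irreducible}
The Zariski closure $C_m$ of $O_{q^m}(\gamma)$ is irreducible for all sufficiently divisible $m$.
\end{lemma}

\begin{proof}
Choose $m$ with $C_m$ minimal; then $C_{mk}=C_m$ for all $k\in\N$. Multiplication by $q^m$ is a homeomorphism of $G$ sending $C_m$ into itself, so it permutes the components of $C_m$ of largest dimension. Let $Y$ be one of them, and choose $k\in\N$ with $q^{mk}Y=Y$. The orbit $O_{q^{mk}}(\gamma)$ is dense in $C_m$, so it meets $Y$. It is then contained in $Y$, whence $C_m=Y$.
\end{proof}

\begin{proposition}
\label{dimension}
In Theorem~\ref{MS theorem}, the set $V\cap\Gamma$ is covered by finitely many subsets of $V$ of the form
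\begin{equation}
\label{Z}
Z=\gamma_0+O_q(\gamma_1)+\cdots+O_q(\gamma_r)+T,
\end{equation}
where $T$ is a subtorus, $\gamma_0\in G$, $\gamma_1,\dots,\gamma_r\in E\setminus T$, and
$$r+\dim T\le\dim V.$$
\end{proposition}

\begin{proof}
Consider one set \eqref{F-set}. Apply \eqref{split} with $m$ sufficiently divisible. We may then assume, for each $i\ge1$, that $O_q(\gamma_i)$ has irreducible closure and that $q$ fixes the torsion component of $\gamma_i$, whose order is prime to $p$. Moving these components into $\gamma_0$, we get $\gamma_1,\dots,\gamma_r\in E$.

Let $W$ be the closure of $O_q(\gamma_1)+\cdots+O_q(\gamma_r)+H$, so that $\gamma_0+W\subseteq V$. Its stabilizer $\{g\in G\colon g+W=W\}$ is a closed subgroup containing $H$. Let $T$ be the identity component of this stabilizer. Finitely many cosets $h+T$ with $h\in H$ cover $H$, so \eqref{F-set} is covered by finitely many of the sets
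$$\gamma_0+h+O_q(\gamma_1)+\cdots+O_q(\gamma_r)+T\ \subseteq\ \gamma_0+W.$$
These sets do not change if we delete those $\gamma_i$ ($i\ge1$) which lie in $T$. We do so, and renumber.

For $0\le j\le r$, let $W_j$ be the closure of $T+O_q(\gamma_1)+\cdots+O_q(\gamma_j)$. Each $W_j$ is irreducible, and $W$ is the closure of $W_r+H$. It suffices to prove that $\dim W_j>\dim W_{j-1}$ for $j\ge1$. If this fails, then the translates $\gamma_j+W_{j-1}$ and $q\gamma_j+W_{j-1}$, which lie in $W_j$, are both equal to $W_j$. Thus $(q-1)\gamma_j$ stabilizes $W_{j-1}$, hence also $W$. A nonzero multiple of $\gamma_j$ then lies in the $\Q$-subspace $T\cap E$, contradicting $\gamma_j\notin T$.
\end{proof}

\subsection{Progressions and sums of powers of $p$}

\begin{definition}
A subset of $\N_0$ is \emph{admissible} if it differs by a finite set from $U\cap\N_0$, where $U$ is a finite union of arithmetic progressions and sets \eqref{p-set}. It is \emph{simple} if one can take $c_2=0$ in each of the latter sets.
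\end{definition}

Both classes are closed under finite unions. Powers of $p$ are eventually periodic modulo any positive integer, so $B\cap\Z$ is a finite union of sets of the same shape as $B$. We may therefore always take $U\subseteq\Z$. Note also that a subset of $\N_0$ which is stable under $n\mapsto n+m$, for some $m\in\N$, is a finite union of arithmetic progressions.

\begin{lemma}
\label{bookkeeping}
\
\begin{enumerate}
\item[(a)] An admissible set has the form stated in Theorem~\ref{surface}.
\item[(b)] Let $R\subseteq\N_0$, $m\in\N$ and $\ell_0\in\N_0$. If $\{n\in\N_0\colon mn+\ell\in R\}$ is admissible for $\ell_0\le\ell<\ell_0+m$, then so is $R$. The same holds for simple sets, and for finite unions of arithmetic progressions.
\item[(c)] The intersection of two simple sets is simple.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set agrees with $U$ on some $[M,\infty)$, and its elements below $M$ are singletons. If a set $B$ in $U$ is bounded below, then the expression in \eqref{p-set} is non-decreasing in $n_1$ and $n_2$. The pairs for which it is at least $M$ form finitely many quadrants $(i,j)+\N_0^2$, each of which gives a set \eqref{p-set}.

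(b) For $U\subseteq\Z$, the sets $m(U\cap\N_0)+\ell$ and $(mU+\ell)\cap\N_0$ differ by a finite set.

(c) Let $B=\{c_0+c_1p^{kj}\colon j\in\N_0\}\subset\Z$, and let $B'$ be a progression or a set $\{c_0'+c_1'p^{k'i}\colon i\in\N_0\}$, with $B\cap B'$ infinite. It is enough to show that $J:=\{j\colon c_0+c_1p^{kj}\in B'\}$ is a finite union of progressions. In the first case this follows from eventual periodicity. In the second case, a $p$-adic limit along $B\cap B'$ gives $c_0=c_0'$, and then $J$ is stable under $j\mapsto j+k'$, where $k'>0$.
\end{proof}

We refer to an application of (b) as \emph{passing to progressions}.

\section{Reduction to an equation in a rational vector space}
\label{section reduction}

Let $\Phi(x)=Ax+y$, let $\alpha\in G$, and let $V\subseteq G$ be any subvariety. The orbit of $\alpha$ lies in $\Gamma:=\Lambda^N$, where $\Lambda\subset K^*$ is the group generated by the coordinates of $\alpha$ and $y$. By Proposition~\ref{dimension}, the return set $S$ is a finite union of sets
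$$S_Z:=\{n\in\N_0\colon\Phi^n(\alpha)\in Z\},$$
with $Z$ as in \eqref{Z}. We fix one such $Z$.

Write $\Phi^n(\alpha)=\tau_n+x_n$ and $y=y_{\tor}+y_E$ according to $G=G_{\tor}\oplus E$. Then
$$\tau_{n+1}=A\tau_n+y_{\tor},\qquad x_{n+1}=Ax_n+y_E.$$
The points $\tau_n$ are all defined over one finite field, so they are eventually periodic. Passing to progressions replaces $(\Phi,\alpha)$ by $(\Phi^m,\Phi^\ell(\alpha))$, which preserves the hypotheses of both theorems. We may thus assume that $\tau_n$ is constant. The torsion component of the condition $\Phi^n(\alpha)\in Z$ is now independent of $n$. We assume that it holds, since otherwise $S_Z$ is empty.

Let $\pi\colon E\lra E/(T\cap E)$ be the projection, and let $v_i$ be the image under $\pi$ of the $E$-component of $\gamma_i$. Then $v_1,\dots,v_r$ are nonzero, and $S_Z$ is the set of $n$ for which
\begin{equation}
\label{main equation}
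\pi(x_n)=v_0+q^{a_1}v_1+\cdots+q^{a_r}v_r\quad\text{for some }a_1,\dots,a_r\in\N_0.
\end{equation}
Let $\chi\in\Z[X]$ be the characteristic polynomial of $A$. By Cayley-Hamilton, $\{x_n\}$ satisfies the linear recurrence with polynomial $(X-1)\chi(X)$, and the one with polynomial $\chi(X)$ if $y=0$. In particular, the vectors $\pi(x_n)$ and $v_i$ span a finite-dimensional $\Q$-vector space, which we call $E'$.

\section{Three diophantine statements}
\label{section diophantine}

For $\beta\in(\Qbar^*)^d$ and $z\in\Z^d$, write $\beta^z$ for the product of the $z_j$-th powers of the coordinates of $\beta$.

\begin{theorem}[{Laurent \cite{Lau}; see \cite[Theorem~7.1]{Sch}}]
\label{Laurent}
Let $\beta_1,\dots,\beta_k\in(\Qbar^*)^d$ and $Q_1,\dots,Q_k\in\Qbar[X_1,\dots,X_d]$. Suppose that the equation
$$Q_1(w)\beta_1^w+\cdots+Q_k(w)\beta_k^w=0$$
has infinitely many solutions $w\in\Z^d$ for which no proper nonempty subsum vanishes. Then $\beta_1^z=\cdots=\beta_k^z$ for some nonzero $z\in\Z^d$.
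\end{theorem}

We also use the classical theorem on the unit equation \cite[Chapter~5]{BG}: for $\delta\in\Qbar^*$, the equation $x-x'=\delta$ has finitely many solutions in any finitely generated subgroup of $\Qbar^*$.

Fix $q$. By a \emph{recurrence} we mean a sequence $\{u_n\}\subset\Q$ satisfying a linear recurrence relation whose polynomial is monic with integer coefficients. For large $n$ we have
\begin{equation}
\label{closed form}
u_n=\sum_{i=1}^sP_i(n)\lambda_i^n,
\end{equation}
where $s\ge0$, the $P_i\in\Qbar[X]$ are nonzero, and the characteristic roots $\lambda_i$ are distinct nonzero algebraic integers. Say that an algebraic integer $\lambda$ \emph{depends on $p$} if $\lambda^a=p^b$ for some $a\in\N$ and $b\in\Z$; necessarily $b\ge0$. Call the recurrence \emph{reduced} if \eqref{closed form} holds for all $n$, no quotient $\lambda_i/\lambda_j$ with $i\ne j$ is a root of unity, and each $\lambda_i$ which depends on $p$ lies in $q^{\N_0}$.

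The characteristic roots of $\{u_{mn+\ell}\}_n$ are among the $\lambda_i^m$. So, by passing to progressions with $m$ sufficiently divisible and $\ell_0$ large, we can make any finite number of recurrences reduced.

\begin{proposition}
\label{roots}
Let \eqref{closed form} be a reduced recurrence, and let $c_1,\dots,c_r\in\Q$. Suppose that
$$u_n=c_1q^{a_1}+\cdots+c_rq^{a_r}$$
is solvable in $a_1,\dots,a_r\in\N_0$ for infinitely many $n$. Then $s\le r$, and every $\lambda_i$ lies in $q^{\N_0}$.
\end{proposition}

\begin{proof}
For each solution, partition the terms $P_i(n)\lambda_i^n$ and $-c_jq^{a_j}$ into minimal vanishing subsums. Some partition occurs for infinitely many $n$. Consider one of its parts, formed by the terms with $i\in I$ and $j\in J$, where $I\ne\emptyset$. Apply Theorem~\ref{Laurent} to it, with unknowns $n$ and $(a_j)_{j\in J}$. We obtain integers $z$ and $(z_j)_{j\in J}$, not all zero, such that the numbers $\lambda_i^z$ ($i\in I$) and $q^{z_j}$ ($j\in J$) are all equal. Here $z\ne0$, since otherwise every $z_j$ would vanish too. Hence $I$ has a single element $i$. As $P_i$ has finitely many zeros, $J$ is nonempty, and so $\lambda_i$ depends on $p$. Distinct indices $i$ give disjoint sets $J$, whence $s\le r$.
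\end{proof}

The case $r=0$ gives the Skolem-Mahler-Lech theorem: the zeros of a recurrence form a finite union of arithmetic progressions.

\begin{lemma}
\label{one power}
For every recurrence $\{u_n\}$, the set $R:=\{n\in\N_0\colon u_n\in q^{\N_0}\}$ is simple.
\end{lemma}

\begin{proof}
We may assume that $\{u_n\}$ is reduced and that $R$ is infinite. Proposition~\ref{roots} gives $u_n=P(n)q^{en}$, with $e\in\N_0$ and $P\in\Q[X]$. If $P$ is constant, then $R$ is stable under $n\mapsto n+1$. Otherwise, a large integer $n$ lies in $R$ if and only if $P(n)\in q^{\N_0}$.

In a splitting field of $P$, choose a finite set $\Sigma$ of places such that $p$ and the leading coefficient of $P$ are $\Sigma$-units, and the roots of $P$ are $\Sigma$-integers. For large $n\in R$ and every root $\rho$, the number $n-\rho$ is then a $\Sigma$-unit. Two distinct roots would give infinitely many solutions of the unit equation $(n-\rho)-(n-\rho')=\rho'-\rho$. Thus $P=c(X-\rho)^d$, with $c,\rho\in\Q$.

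Fix a large $n^*\in R$ with $n^*>\rho$, and let $k\in\N$ be minimal with $p^{kd}\in q^{\N_0}$. An integer $n\ge n^*$ lies in $R$ if and only if $\bigl((n-\rho)/(n^*-\rho)\bigr)^d\in q^{\N_0}$. This means that $n=\rho+(n^*-\rho)p^{kj}$ for some $j\in\N_0$.
\end{proof}

The next lemma is the only case of \eqref{hard} with two powers that we need.

\begin{lemma}
\label{first order}
Let $u_{n+1}=\lambda u_n+\mu$, where $\lambda\in\Z$ and $u_0,\mu\in\Q$, and let $c_1,c_2\in\Q$. The set of $n$ such that $u_n=c_1q^{a_1}+c_2q^{a_2}$ for some $a_1,a_2\in\N_0$ is admissible.
\end{lemma}

\begin{proof}
If $\lambda=1$, then $u_n=u_0+\mu n$. Either $\mu=0$ and the condition does not involve $n$, or solving for $n$ gives a set \eqref{p-set}.

If $\lambda\ne1$, then $u_n=c\lambda^n-c_0$ with $c,c_0\in\Q$. We show, for any $r$ and any rational coefficients, that the $n$ for which
\begin{equation}
\label{geometric}
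c\lambda^n=c_0+c_1q^{a_1}+\cdots+c_rq^{a_r}
\end{equation}
is solvable form a finite union of progressions. We may assume that $c\lambda\ne0$, that $\{c\lambda^n\}$ is reduced, and that there are infinitely many such $n$. Proposition~\ref{roots}, with $c_0$ read as $c_0q^0$, gives $\lambda=q^e$. The case $e=0$ is trivial.

For $\lambda=q^e$ with $e\ge1$ we use induction on $r$. If $c_0=0$, multiplying \eqref{geometric} by $q^e$ shows that our set is stable under $n\mapsto n+1$. If $c_0\ne0$, then $p$-adic valuations show that $\min(n,a_1,\dots,a_r)$ is bounded. So, apart from finitely many $n$, some $a_j$ takes one of finitely many values. Fixing this value and adding $c_jq^{a_j}$ to $c_0$ lowers $r$.
\end{proof}

\section{Proof of Theorems~\ref{surface} and~\ref{Frobenius}}
\label{section proofs}

We keep the notation and the reductions of Section~\ref{section reduction}.

\begin{proof}[Proof of Theorem~\ref{surface}]
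By Lemma~\ref{bookkeeping}(a), it suffices to show that $S_Z$ is admissible. Recall that $r+\dim T\le2$.

{\bf Case I.} \emph{The vectors $v_1,\dots,v_r$ are linearly independent.} This includes $r\le1$. Extend them to a basis of $E'$, and let $u^{(1)}_n,u^{(2)}_n,\dots$ be the coordinates of $\pi(x_n)-v_0$. These are recurrences, and \eqref{main equation} says exactly that
$$u_n^{(i)}\in q^{\N_0}\ \text{ for }i\le r,\qquad u_n^{(i)}=0\ \text{ for }i>r.$$
Each of these conditions defines a simple set, by Lemma~\ref{one power} or by Skolem-Mahler-Lech. So $S_Z$ is simple, by Lemma~\ref{bookkeeping}(c).

{\bf Case II.} \emph{The vectors are dependent.} Then $r=2$ and $v_2=cv_1$ with $c\in\Q$. The dimension bound forces $T=0$, so $\pi$ is the identity. Hence $x_n$ lies on the line $L:=v_0+\Q v_1$ for every $n\in S_Z$. By Skolem-Mahler-Lech, $\{n\colon x_n\in L\}$ is a finite union of progressions. Passing to progressions, and discarding those on which $x_n$ never lies on $L$, we may assume that
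$$x_n=v_0+u_nv_1\quad\text{with }u_n\in\Q,\quad\text{for all }n\in\N_0.$$

If $x_1=x_0$, then $x_n$ is constant and we are done. Otherwise the identity
$$A(x_{n+1}-x_n)=x_{n+2}-x_{n+1},$$
taken at $n=0$, gives $Av_1=\lambda v_1$ with $\lambda\in\Q$. Being a root of $\chi$, the number $\lambda$ is an integer. The same identity now shows that $u_{n+1}-\lambda u_n$ is independent of $n$. Since \eqref{main equation} reads $u_n=q^{a_1}+cq^{a_2}$, Lemma~\ref{first order} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Frobenius}]
Here $y=0$. No root $\lambda$ of $\chi$ depends on $p$. Indeed, if $\lambda^a=p^b$ with $a\in\N$ and $b\in\N_0$, then the matrix $A^a-p^b$ is singular. Its kernel in $G$ then contains a nontrivial subtorus, on which $\Phi^a$ is the $b$-th power of the Frobenius.

Choose a basis of $E'$. Passing to progressions, we may assume that the coordinates of $\pi(x_n)$ are reduced recurrences. Their characteristic roots are powers of roots of $\chi$, so none lies in $q^{\N_0}$. If all the coordinates vanish identically, then \eqref{main equation} does not involve $n$. Otherwise, Proposition~\ref{roots}, applied to a nonzero coordinate with $v_0$ read as $q^0v_0$, shows that $S_Z$ is finite.
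\end{proof}

We end with the example announced in the introduction. It plays no part in the proofs.

\begin{example}
\label{cut-off}
Let $p>2$, and let $t\in K$ be transcendental over $\F_p$. In the usual coordinates on $\bG_m^4$, take
$$\Phi(x,y,z,w)=\bigl(tx,(t+1)y,(t-1)z,1\bigr),\qquad\alpha=(1,1,1,t),$$
and let $V$ be the surface
$$w=1,\qquad (x-1)(y+z-2)=2(y-1)(z-1).$$
Then $0\notin S$. Also, $S$ contains no infinite progression: since $t$, $t+1$, $t-1$ are multiplicatively independent, the corresponding points would be dense in $\bG_m^3\times\{1\}$. For $a>b\ge0$, put $\xi=t^{p^a}$ and $\eta=t^{p^b}$. Then
$$\Phi^{p^a-p^b}(\alpha)=\left(\frac{\xi}{\eta},\frac{\xi+1}{\eta+1},\frac{\xi-1}{\eta-1},1\right)\in V,$$
so $p^a-p^b\in S$.

Suppose that $S$ is a finite union of progressions and sets $B\cap\N_0$, with $B$ as in \eqref{p-set}. Splitting the exponents into residue classes, we may write every $B$ as $\{c_0+c_1q^{a_1}+c_2q^{a_2}\}$ with a common $q$. For one of these sets, the equation
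$$q^{2n}-q^n=c_0+c_1q^{a_1}+c_2q^{a_2}$$
is solvable for infinitely many $n$. By Theorem~\ref{Laurent}, for large $n$ no minimal vanishing subsum involves two of the terms $q^{2n}$, $q^n$, $c_0$. Hence $c_0=0$ and, up to order, $c_1q^{a_1}=q^{2n}$ and $c_2q^{a_2}=-q^n$. So $-c_1/c_2$ is an integer power of $q$, and $0\in B$. This contradicts $0\notin S$.
\end{example}

\end{document}
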